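\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\smo}{\sqrt{-1}}
\newcommand{\HSC}{\mathrm{HSC}}
\newcommand{\cQ}{\mathcal Q}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\numberwithin{equation}{section}

\title[Gradient estimates and holomorphic sectional curvature]{Failure of the Cheng--Yau gradient estimate under positive holomorphic sectional curvature}
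\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq 5$. We construct complete, asymptotically conical K\"ahler manifolds of complex dimension $n$ with positive holomorphic sectional curvature which carry nonconstant harmonic functions of any prescribed growth order
$$\sqrt{(n-1)^2+8}-(n-1)<\alpha<1.$$
Hence neither the Cheng--Yau gradient estimate nor Cheng's Liouville theorem extends from Ricci curvature to holomorphic sectional curvature. Using weighted Bochner formulas, we show that no such asymptotically conical examples exist for $n\leq4$, and that an $L^{22}$ gradient estimate holds in all dimensions with an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

The modern theory of harmonic functions on complete manifolds rests on the gradient estimate of Yau (\cite{Yau75}) and Cheng--Yau (\cite{CY75}), and on the Liouville theorem that Cheng (\cite{Che80}) deduced from it. Throughout the paper manifolds are connected, and we say that a function $f$ has \emph{growth order at most $\alpha$} if $\sup_{B(o,R)}|f|=O(R^\alpha)$ as $R\to\infty$.

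\begin{thm}[Cheng--Yau, Cheng]\label{CY}
Let $(M,g)$ be a complete Riemannian manifold with $\mathrm{Ric}(g)\geq0$.
\begin{enumerate}
\item There is a constant $C=C(\dim M)$ such that every positive harmonic function $u$ on a ball $B(o,2R)$ satisfies
\begin{equation}\label{CYestimate}
\sup_{B(o,R)}\frac{|\nabla u|}{u}\leq\frac CR.
\end{equation}
\item Every harmonic function on $M$ of growth order at most $\alpha<1$ is constant.
\end{enumerate}
\end{thm}

\noindent Under the same hypothesis, Li and Tam (\cite{LT89}) proved that the harmonic functions of growth order at most one form a space of dimension at most $\dim_{\mathbb R}M+1$, and Colding and Minicozzi (\cite{CM97}) obtained finite dimensionality for every order. Refinements for K\"ahler manifolds with nonnegative Ricci or bisectional curvature are due to Li (\cite{Li95}) and Ni--Tam (\cite{NT03}).

On a K\"ahler manifold one can assume instead that the holomorphic sectional curvature $\HSC$ is nonnegative. This does not force the Ricci curvature to be nonnegative. Nevertheless, the three circle theorem of Liu (\cite{Liu16}) gives the exact counterpart of Cheng's theorem for holomorphic functions.

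\begin{thm}[Liu]\label{Liu}
On a complete K\"ahler manifold with $\HSC\geq0$, every holomorphic function of growth order at most $\alpha<1$ is constant.
\end{thm}

\noindent Several Riemannian comparison theorems also survive this change of hypothesis. The diameter bound goes back to Tsukamoto (\cite{Tsu57}). Sharp volume bounds were recently proved by Datar--Seshadri (\cite{DS26}) and Ge--Zhang (\cite{GZ26}). Even the Laplacian on real functions is controlled: Wang and Yang (\cite{WY25}) showed that $\HSC\geq2$ implies $\lambda_1>320/81$, and Fan, Wang and Yang (\cite{FWY26}) obtained the optimal bound $\lambda_1\geq4$. This leaves the question of whether Theorem \ref{CY} holds when $\mathrm{Ric}\geq0$ is replaced by $\HSC\geq0$. As far as we know, it has not been decided in any complex dimension $n\geq2$.

\medskip
We answer this question in the negative. Set
\begin{equation}\label{alphan}
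\alpha_n=\sqrt{(n-1)^2+8}-(n-1).
\end{equation}
This is the positive root of $\alpha(\alpha+2n-2)=8$. It tends to zero as $n\to\infty$, and $\alpha_n<1$ exactly when $n\geq5$.

A complete K\"ahler manifold $(M,g,J)$ is called \emph{asymptotically conical} if, outside a compact set, it can be identified with the end $\{r>r_0\}$ of a K\"ahler cone $\left((0,\infty)\times S,\ g_C=dr^2+r^2g_S,\ J_C\right)$ over a closed connected manifold $S$, in such a way that
$$|\nabla_C^j(g-g_C)|_{g_C}+|\nabla_C^j(J-J_C)|_{g_C}=o(r^{-j})\qquad\text{for all }j\geq0.$$
Such a manifold has Euclidean volume growth and quadratic curvature decay.

\begin{thm}\label{main}
Let $n\geq5$ and $\alpha_n<\alpha<1$. There is an asymptotically conical K\"ahler manifold $(M,\omega_g)$ of complex dimension $n$ with $\HSC>0$ which carries a nonconstant harmonic function of growth order at most $\alpha$. In particular, the estimate \eqref{CYestimate} fails on $M$ for every constant $C$.
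\end{thm}

\noindent The metrics are explicit. The Li--Tam bound fails for the same family (Corollary \ref{count}). Among asymptotically conical manifolds, the dimension restriction in Theorem \ref{main} is optimal, and the exponent is close to optimal in high dimensions.

\begin{thm}\label{liouville}
Let $(M,\omega_g)$ be an asymptotically conical K\"ahler manifold of complex dimension $n$ with $\HSC\geq0$. Let $f$ be a harmonic function on $M$ of growth order at most $\alpha$. Then $f$ is constant in each of the following cases:
\begin{enumerate}
\item $n\leq4$ and $\alpha<1$;
\item $n\geq11$ and $\alpha<\frac{80}{81}\alpha_n$.
\end{enumerate}
\end{thm}

\noindent Thus Cheng's Liouville theorem holds for asymptotically conical K\"ahler manifolds with $\HSC\geq0$ if and only if $n\leq4$. The proof of Theorem \ref{liouville} extends the Bochner identity of Wang and Yang (\cite{WY25}) to complex-valued functions on Sasakian manifolds. With a different weight, the same identity yields an integral substitute for the Cheng--Yau estimate, which needs no assumption at infinity.

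\begin{thm}\label{Lp}
There is an absolute constant $C$ with the following property. Let $(M,\omega_g)$ be a complete K\"ahler manifold of any dimension, and suppose that $\HSC\geq-K$ on $B(o,2R)$, where $K\geq0$. Then for $1\leq p\leq22$, every real harmonic function $f$ on $B(o,2R)$ satisfies
\begin{equation}\label{Lpestimate}
\left(\frac1{\Vol B(o,2R)}\int_{B(o,R)}|\nabla f|^p\right)^{1/p}\leq C\left(\frac1R+\sqrt K\right)\sup_{B(o,2R)}|f|.
\end{equation}
\end{thm}

\noindent An upper restriction on $p$ is necessary, as the next example shows.

\begin{example}
Since $\alpha_9=\sqrt{72}-8<17/35$, we can apply Theorem \ref{main} with $n=9$ and $\alpha<17/35$. Take $K=0$ and $p=35$. For large $R$, the left side of \eqref{Lpestimate} is at least a positive multiple of $R^{-18/35}$, while the right side is $O(R^{\alpha-1})=o(R^{-18/35})$. Hence Theorem \ref{Lp} is false for $p=35$.
\end{example}

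\noindent In dimensions $2\leq n\leq4$ we prove the Liouville theorem only for asymptotically conical manifolds, and we do not prove the pointwise estimate. The following question remains open.

\begin{question}
Does \eqref{CYestimate} hold on all complete K\"ahler manifolds with $\HSC\geq0$ of complex dimension $2$, $3$ or $4$?
\end{question}

\section{Proof of the main theorem}\label{sec2}

We write $\omega_g=\smo g_{i\bar j}dz^i\wedge d\bar z^j$. The Riemannian Laplacian is $\Delta=2g^{i\bar j}\p_i\p_{\bar j}$, and $\HSC(X)=R(X,\bar X,X,\bar X)/|X|^4$ for a nonzero $(1,0)$-vector $X$. The metric $\omega_{\mathrm{FS}}=\smo\p\bp\log(1+|\zeta|^2)$ has $\HSC\equiv2$.

Our metrics are given by Calabi's ansatz (\cite{Cal79}, \cite{HS02}; see \cite{SY12} for bundles of higher rank). This ansatz was used to produce positive or semi-positive holomorphic sectional curvature in \cite{YZ19}, \cite{CH23} and \cite{Wan26}. The profile below is modelled on K\"ahler reductions of flat space. Its cone at infinity lies over a product of two projective spaces, one of which is very small. Products with small factors also appear in \cite{WY25} and \cite{FWY26}, where they show that the lower bound for $\lambda_1$ cannot grow with the dimension.

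Fix integers $k\geq1$ and $1\leq l\leq n-2$, and a real number $N>k+1$. Let $M$ be the total space of
$$\mathcal O(-k)^{\oplus(n-l)}\longrightarrow\CP^l.$$
In an affine coordinate $\zeta\in\C^l$ and a fiber coordinate $w\in\C^{n-l}$, the squared fiber norm is $\rho=(1+|\zeta|^2)^k|w|^2$. Define a smooth function $x:M\to[0,\infty)$ by
$$\rho=x(1+x)^{N-1},$$
and set
\begin{equation}\label{metric}
\omega_g=k\,\omega_{\mathrm{FS}}+\smo\p\bp F,\qquad F=Nx-(N-1)\log(1+x).
\end{equation}
The group $U(l+1)\times U(n-l)$ preserves $\omega_g$ and acts transitively on each level set of $x$. We need three lemmas.

\begin{lemma}\label{conical}
The form $\omega_g$ is an asymptotically conical K\"ahler metric on $M$. The distance from a fixed point is asymptotic to $\sqrt{2Nx}$.
\end{lemma}

\begin{proof}
Since $F=\rho+O(\rho^2)$, the form $\omega_g$ is positive along the zero section. Away from it, put $\tau=\log\rho$. Then
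\begin{equation}\label{profile}
\frac{dF}{d\tau}=x,\qquad\frac{dx}{d\tau}=\varphi(x):=\frac{x(1+x)}{1+Nx},\qquad\frac1\varphi=\frac1x+\frac{N-1}{1+x}.
\end{equation}
Write $w=e^z(1,\eta)$ with $\eta\in\C^{n-l-1}$, so that
\begin{equation}\label{tau}
\tau=z+\bar z+k\log(1+|\zeta|^2)+\log(1+|\eta|^2).
\end{equation}
By symmetry it suffices to compute at points where $\zeta=0$ and $\eta=0$. There, in the coordinates $(z,\zeta,\eta)$,
\begin{equation}\label{diagonal}
(g_{i\bar j})=\mathrm{diag}\left(\varphi,\ k(1+x)I_l,\ xI_{n-l-1}\right).
\end{equation}
Hence $\omega_g$ is K\"ahler.

The same computation shows that $\omega_C=\smo\p\bp(N\rho^{1/N})$ is K\"ahler off the zero section. For this metric $r=(2N\rho^{1/N})^{1/2}$ satisfies $|\nabla r|=1$, and $r\nabla r$ generates the fiber dilations, which are homotheties. Thus $\omega_C$ is a K\"ahler cone over the sphere bundle.

Let $\delta_s(\zeta,w)=(\zeta,s^{N/2}w)$ and $y=s^{-1}\delta_s^*x$. Then $y(y+s^{-1})^{N-1}=\rho$ and
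$$s^{-1}\delta_s^*\omega_g=\frac ks\,\omega_{\mathrm{FS}}+\smo\p\bp\left(Ny-\frac{N-1}s\log(y+s^{-1})\right).$$
As $s\to\infty$, this converges smoothly to $\omega_C$ on compact sets disjoint from the zero section. Therefore $\omega_g$ is asymptotic to $\omega_C$. In particular it is complete, and the distance is asymptotic to $r\sim\sqrt{2Nx}$.
\end{proof}

\begin{lemma}\label{positive}
The metric $\omega_g$ has $\HSC>0$.
\end{lemma}

\begin{proof}
Let $\Phi=k\log(1+|\zeta|^2)+F$ be the local potential. At a point as in \eqref{diagonal}, let $X=(X_0,X_1,X_2)$ be a $(1,0)$-vector in the coordinates $(z,\zeta,\eta)$. Put
$$p_0=\varphi|X_0|^2,\qquad p_1=k(1+x)|X_1|^2,\qquad p_2=x|X_2|^2,$$
so that $|X|^2=p_0+p_1+p_2$, and put
$$A=k|X_1|^2+|X_2|^2=\frac{p_1}{1+x}+\frac{p_2}x.$$
Primes denote derivatives in $x$. The first four $\tau$-derivatives of $F$ are $x$, $\varphi$, $\varphi\varphi'$ and $\varphi(\varphi\varphi')'$. By \eqref{tau}, the coordinate derivatives of $\Phi$ are
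\begin{align*}
\Phi_{X\bar XX\bar X}={}&\varphi(\varphi\varphi')'|X_0|^4+4\varphi\varphi'|X_0|^2A+2\varphi A^2\\
&-2k(1+x)|X_1|^4-2x|X_2|^4
\end{align*}
and
$$\Phi_{XX\bar z}=\varphi\varphi'X_0^2,\qquad\Phi_{XX\bar\zeta}=2k\varphi X_0X_1,\qquad\Phi_{XX\bar\eta}=2\varphi X_0X_2.$$
The quantity $R(X):=R(X,\bar X,X,\bar X)$ equals $-\Phi_{X\bar XX\bar X}$ plus the squared $g$-norm of the covector $(\Phi_{XX\bar z},\Phi_{XX\bar\zeta},\Phi_{XX\bar\eta})$. Hence
\begin{equation}\label{curvature}
\begin{split}
R(X)={}&-\varphi''p_0^2-4\varphi'p_0A-2\varphi A^2\\
&+4\varphi p_0\left(\frac{p_1}{(1+x)^2}+\frac{p_2}{x^2}\right)+\frac{2p_1^2}{k(1+x)}+\frac{2p_2^2}x.
\end{split}
\end{equation}

We write this as a sum of squares. Set $p_3=0$ and
$$(c_1,c_2,c_3)=(k,\,1,\,N-k-1),\qquad(x_1,x_2,x_3)=(1+x,\,x,\,1+x).$$
All the $c_a$ are positive. The last formula in \eqref{profile} and its first two derivatives read
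$$\sum_a\frac{c_a}{x_a}=\frac1\varphi,\qquad\sum_a\frac{c_a}{x_a^2}=\frac{\varphi'}{\varphi^2},\qquad2\sum_a\frac{c_a}{x_a^3}=\frac{2(\varphi')^2}{\varphi^3}-\frac{\varphi''}{\varphi^2}.$$
For $q_a=p_a/c_a+\varphi p_0/x_a$, $a=1,2,3$, it follows that
\begin{align*}
\sum_a\frac{c_a}{x_a}q_a&=A+\frac{\varphi'}\varphi p_0,\\
2\sum_a\frac{c_a}{x_a}q_a^2&=\sum_a\frac{2p_a^2}{c_ax_a}+4\varphi p_0\sum_a\frac{p_a}{x_a^2}+\left(\frac{2(\varphi')^2}\varphi-\varphi''\right)p_0^2.
\end{align*}
Comparing with \eqref{curvature}, we obtain
$$R(X)=2\sum_a\frac{c_a}{x_a}q_a^2-2\varphi\left(\sum_a\frac{c_a}{x_a}q_a\right)^2=2\varphi\sum_{a<b}\frac{c_ac_b}{x_ax_b}(q_a-q_b)^2.$$
Since
$$q_1-q_3=\frac{p_1}k,\qquad q_2-q_3=p_2+\frac{p_0}{1+Nx},$$
we have $R(X)>0$ unless $X=0$.

It remains to treat a vector $X$ at the point $\zeta=0$, $w=0$. After applying an element of $U(n-l)$, we may assume that its fiber component is a multiple of $\p/\p w_1$. Extend $X$ with constant coefficients along the $w_1$-axis. Then $p_2=0$, and $p_0$, $p_1$ have limits as $x\to0$ whose sum is $|X|^2$. Since $\varphi=x-(N-1)x^2+O(x^3)$, formula \eqref{curvature} gives in the limit
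$$R(X)=2(N-1)p_0^2-4p_0p_1+\frac2kp_1^2.$$
This quadratic form is positive definite because $N-1>k$.
\end{proof}

Recall that the eigenvalues of $-\Delta$ on $(\CP^l,\omega_{\mathrm{FS}})$ are $2j(j+l)$ with $j\geq0$.

\begin{lemma}\label{harmonic}
Let $j\geq1$ and let $Y$ be a real eigenfunction on $\CP^l$ with eigenvalue $2j(j+l)$. Define $\alpha>0$ by
\begin{equation}\label{order}
\alpha(\alpha+2n-2)=4j(j+l)\frac Nk.
\end{equation}
Then there is a harmonic function $f=v(x)Y$ on $M$ with $v(0)=1$ and $v(x)\sim cx^{\alpha/2}$ as $x\to\infty$, where $c>0$. In particular $f$ has growth order at most $\alpha$.
\end{lemma}

\begin{proof}
By \eqref{tau} and \eqref{diagonal}, off the zero section we have
$$\frac12\Delta(vY)=\left[(\varphi v')'+\left(\frac l{1+x}+\frac{n-l-1}x\right)\varphi v'-\frac{j(j+l)}{k(1+x)}v\right]Y.$$
With $\Pi=(1+x)^lx^{n-l-1}$, we must therefore solve
\begin{equation}\label{ode}
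(\Pi\varphi v')'=\frac{j(j+l)}{k(1+x)}\,\Pi v.
\end{equation}
This equation has rational coefficients and no singular point in $(0,\infty)$. The point $x=0$ is regular singular with exponents $0$ and $l+1-n<0$. Hence there is a solution $v$, analytic on $[0,\infty)$, with $v(0)=1$. The function $f=v(x)Y$ is smooth on $M$, and by continuity it is harmonic everywhere.

Integrating \eqref{ode} from $0$ shows that $v'>0$ as long as $v>0$. Thus $v\geq1$. The point $x=\infty$ is also regular singular. Since $\Pi\varphi\sim x^n/N$, there is a basis of solutions asymptotic to $x^{\beta_+}$ and $x^{\beta_-}$, where $\beta_+>0>\beta_-$ are the roots of
$$\beta(\beta+n-1)=j(j+l)\frac Nk.$$
As $v\geq1$, the coefficient of the first solution in $v$ is positive. Finally $\beta_+=\alpha/2$, and the last assertion follows from Lemma \ref{conical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
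Since $\alpha>\alpha_n$, the number $\theta=\alpha(\alpha+2n-2)/8$ is greater than one. Choose an integer $k>1/(\theta-1)$ and set $N=\theta k>k+1$. Take $l=j=1$, so that \eqref{order} holds. Lemmas \ref{conical}, \ref{positive} and \ref{harmonic} provide the manifold and the harmonic function $f$. It is nonconstant because it restricts to $Y$ on the zero section.

Choose $o$ with $\nabla f(o)\neq0$. The function $u_R=f+2\sup_{B(o,2R)}|f|$ is positive and harmonic on $B(o,2R)$, and $u_R(o)=O(R^\alpha)$. Therefore $R\,|\nabla u_R(o)|/u_R(o)\to\infty$ as $R\to\infty$, and \eqref{CYestimate} fails for every $C$.
\end{proof}

\begin{cor}\label{count}
Let $j,l\geq1$ be integers with $4j(j+l)<2n-1$. There are a number $\alpha<1$ and a complete K\"ahler manifold of complex dimension $n$ with $\HSC>0$ on which the harmonic functions of growth order at most $\alpha$ form a space of dimension at least $\binom{j+l}{l}^2$.
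\end{cor}

\begin{proof}
The hypothesis implies $l\leq n-2$. Take $N=k+2$ with $k$ so large that the right side of \eqref{order} is less than $2n-1$. Then $\alpha<1$. The eigenspaces of $\CP^l$ with indices $0,\dots,j$ have total dimension $\binom{j+l}{l}^2$. By Lemma \ref{harmonic}, all their elements extend from the zero section to harmonic functions of growth order at most $\alpha$.
\end{proof}

\noindent For $n=11$, $l=4$ and $j=1$ this gives $25$ independent functions, whereas the Li--Tam bound is $2n+1=23$. For $j=l=\lfloor\sqrt{n-1}/2\rfloor$, the number grows faster than any power of $n$.

\section{A weighted Bochner formula for harmonic functions}\label{sec3}

In this section we prove Theorem \ref{Lp}. We compute in unitary frames and sum over repeated indices. Covariant derivatives are written as subscripts, in the order in which they are taken.

Let $f$ be a smooth complex-valued function on a K\"ahler manifold. Set
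$$V^i=f_{\bar i},\qquad t=|V|^2,\qquad P^i_j=V^i_{,j},\qquad Q^i_j=V^i_{,\bar j}=Q^j_i.$$
At a point where $t>0$, choose the frame so that $V=\sqrt t\,e_1$, and write
$$a=P^1_1,\qquad\sigma=\overline{Q^1_1},\qquad L=\tr P-a,$$
$$b=(P^1_j)_{j\geq2},\qquad b'=(P^j_1)_{j\geq2},\qquad c=(\overline{Q^1_j})_{j\geq2}.$$
Then
\begin{equation}\label{dt}
t_1=\sqrt t\,(a+\sigma),\qquad t_j=\sqrt t\,(b_j+c_j)\quad(j\geq2).
\end{equation}
Define
\begin{equation}\label{Q}
\cQ=|\sigma|^2-|a|^2+\Re\left((\sigma-a)\bar L\right)+2|c|^2-|b'|^2-\Re\langle b,c\rangle,
\end{equation}
and consider the $(0,1)$-vector field
$$X=(\sigma-a)\bar V=\frac ht\,\bar V,\qquad h=\left(\overline{Q^i_j}\,V^i-P^i_j\,\overline{V^i}\right)V^j.$$
We extend $X$ and $\cQ$ by zero to $\{t=0\}$. The field $X$ is real-linear in $\nabla V$, with coefficients that are homogeneous of degree one in $V$ and smooth for $V\neq0$. Hence $X$ is locally Lipschitz, and $\Div X=X^{\bar k}_{,\bar k}$ vanishes almost everywhere on $\{t=0\}$.

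For real $f$, the next lemma is a pointwise form of the identity in \cite[Section 2]{WY25}; see also \cite[Section 2]{FWY26}. We need it for complex-valued functions as well.

\begin{lemma}\label{bochner}
On $\{t>0\}$ one has
\begin{equation}\label{divX}
\Re\Div X=\sqrt t\,\Re\left(V^1_{,\bar11}-V^1_{,1\bar1}\right)+\cQ.
\end{equation}
The first term on the right equals $R(V,\bar V,V,\bar V)/t$.
\end{lemma}

\begin{proof}
Differentiating $h$ in the direction $\bar V$ gives
$$\frac{\bar V(h)}t=\sqrt t\left(\overline{V^1_{,\bar11}}-V^1_{,1\bar1}\right)+\sum_i\left(|Q^i_1|^2-|P^i_1|^2\right)+\sum_j\left(\overline{Q^1_j}-P^1_j\right)Q^j_1.$$
Since $Q$ is symmetric, the two sums are
$$|\sigma|^2+|c|^2-|a|^2-|b'|^2\qquad\text{and}\qquad(\sigma-a)\bar\sigma+|c|^2-\langle b,c\rangle.$$
By \eqref{dt},
$$h\Div(\bar V/t)=(\sigma-a)\left(\overline{\tr P}-\bar a-\bar\sigma\right)=(\sigma-a)(\bar L-\bar\sigma).$$
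Adding and taking real parts proves \eqref{divX}. The last assertion is the Ricci identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lp}]
By H\"older's inequality it suffices to treat $p=22$. Below, $C$ and $\delta$ denote positive absolute constants. Since $f$ is real and harmonic, $P$ is Hermitian and trace-free. Thus $a$ is real, $L=-a$, $|b'|=|b|$, and
$$\cQ=|\sigma|^2-a\Re\sigma+2|c|^2-|b|^2-\Re\langle b,c\rangle.$$
Consider a second $(0,1)$-vector field $W^{\bar k}=f_{\bar ik}f_i$. Since $f_{\bar ik\bar k}=f_{k\bar k\bar i}=0$, we have
$$\Div W=|P|^2\geq a^2+2|b|^2.$$
Moreover, by \eqref{dt},
$$\Re X(t)=t\left(|\sigma|^2-a^2\right),\qquad\Re W(t)=t\left(a^2+a\Re\sigma+|b|^2+\Re\langle b,c\rangle\right).$$
Let $Z=t^9\left(X+\frac65W\right)$. These formulas and Lemma \ref{bochner} give, on $\{t>0\}$,
\begin{align*}
t^{-9}\Re\Div Z\geq-Kt&+\left(10|\sigma|^2+\frac{49}5a\Re\sigma+3a^2\right)\\
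&+\left(2|c|^2+\frac{49}5\Re\langle b,c\rangle+\frac{61}5|b|^2\right).
\end{align*}
Both quadratic forms are positive definite, because $(49/5)^2=96.04$ is smaller than both $4\cdot10\cdot3=120$ and $4\cdot2\cdot61/5=97.6$. Put $E=|\sigma|^2+a^2+|b|^2+|c|^2$, extended by zero to $\{t=0\}$. Then, almost everywhere,
\begin{equation}\label{coercive}
\Re\Div Z\geq\delta t^9E-Kt^{10},\qquad|Z|\leq Ct^9\sqrt{tE},\qquad|\nabla t|\leq C\sqrt{tE}.
\end{equation}

Let $0\leq\chi\leq1$ be a Lipschitz function with compact support in $B(o,2R)$, such that $\chi=1$ on $B(o,R)$ and $|\nabla\chi|\leq2/R$. Set
$$\Lambda=\frac1R+\sqrt K,\qquad I=\int\chi^{22}t^{11},\qquad I_0=\int\chi^{20}t^{10}.$$
The identity $\int\Div(\chi^{22}Z)=0$, together with \eqref{coercive} and Young's inequality, yields
\begin{equation}\label{caccioppoli}
\int\chi^{22}t^9E\leq C\Lambda^2I_0.
\end{equation}
Write $\|f\|=\sup_{B(o,2R)}|f|$. Since $|\nabla f|^2=2t$ and $\Delta f=0$,
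\begin{align*}
2I&=-\int f\left\langle\nabla f,\nabla(\chi^{22}t^{10})\right\rangle\\
&\leq C\|f\|\int\left(\chi^{22}t^{10}\sqrt E+\Lambda\chi^{21}t^{21/2}\right)\leq C\Lambda\|f\|\sqrt{I_0I},
\end{align*}
where the last step uses the Cauchy--Schwarz inequality and \eqref{caccioppoli}. By H\"older's inequality,
$$I\leq C\Lambda^2\|f\|^2I_0\leq C\Lambda^2\|f\|^2I^{10/11}\left(\Vol B(o,2R)\right)^{1/11}.$$
This is \eqref{Lpestimate} with $p=22$.
\end{proof}

\section{A Liouville theorem on asymptotically conical manifolds}\label{sec4}

In this section we prove Theorem \ref{liouville}. The main step is an eigenvalue estimate on the link of a K\"ahler cone. Estimates of this type under a Ricci curvature hypothesis go back to Greenleaf (\cite{Gre85}). The results of \cite{WY25} and \cite{FWY26} correspond to eigenfunctions that are invariant under the Reeb flow, and we have to treat all the others as well.

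\begin{prop}\label{link}
Let $S$ be the closed connected link of a K\"ahler cone of complex dimension $n\geq2$ with $\HSC\geq0$. Let $\lambda_1(S)$ be the first positive eigenvalue of $-\Delta_S$. Then
$$\lambda_1(S)\geq2n-1\quad\text{if }n\leq4,\qquad\qquad\lambda_1(S)\geq\frac{640}{81}\quad\text{if }n\geq11.$$
\end{prop}

We first recall some standard facts (\cite{BG08}, \cite[Section 2]{Lee88}). Put $d=n-1$. The link $S$ is a Sasakian manifold of dimension $2d+1$, with Reeb field $\xi=J(r\p_r)$. We use the Tanaka--Webster connection and unitary frames $e_1,\dots,e_d$ of the CR bundle $T^{1,0}S$. The index $0$ denotes differentiation along $\xi$. The pseudohermitian torsion vanishes, so for a function $f$ and a section $V$ of $T^{1,0}S$,
\begin{equation}\label{commute}
\begin{gathered}
f_{i\bar j}-f_{\bar ji}=2\smo\,\delta_{ij}\,\xi f,\qquad f_{\bar i\bar j}=f_{\bar j\bar i},\qquad f_{\bar i0}=(\xi f)_{\bar i},\qquad f_{j\bar i\bar k}=f_{j\bar k\bar i},\\
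V^i_{,\bar kj}-V^i_{,j\bar k}=R^T_{l\bar ij\bar k}V^l-2\smo\,\delta_{jk}V^i_{,0}.
\end{gathered}
\end{equation}
Here $R^T$ is the curvature of the transverse K\"ahler metric. The Laplacian is $\Delta_Sf=\xi\xi f+f_{i\bar i}+f_{\bar ii}$, and horizontal divergences integrate to zero. For $V\in T^{1,0}S$, the curvature of the cone at $r=1$ is $R^T(V,\bar V,V,\bar V)-4|V|^4$. Hence our hypothesis gives
\begin{equation}\label{transverse}
R^T(V,\bar V,V,\bar V)\geq4|V|^4.
\end{equation}

For a complex-valued function $f$ on $S$, define $V^i=f_{\bar i}$ and all the other quantities of Section \ref{sec3} using the Tanaka--Webster connection. The proof of \eqref{divX} used only the Leibniz rule and the symmetry of $Q$, so \eqref{divX} remains valid. Integrating it and applying \eqref{commute} and \eqref{transverse}, we obtain
\begin{equation}\label{basic}
4\int_S|V|^2+2\Im\int_SV^i_{,0}\overline{V^i}\leq-\int_S\cQ.
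\end{equation}

Let $\lambda>0$ be an eigenvalue of $-\Delta_S$. Since $\xi$ is a Killing field, it acts skew-symmetrically on the eigenspace. After complex conjugation if necessary, there is therefore an eigenfunction $f$ with
$$\xi f=\smo\,mf,\qquad m\geq0,\qquad\int_S|f|^2=1.$$
Define $\nu$ and $\mu$ by
\begin{equation}\label{numu}
\lambda=\nu+m^2,\qquad\nu=2\mu+2dm.
\end{equation}
By \eqref{commute},
\begin{equation}\label{traces}
f_{\bar ii}=-\mu f,\qquad f_{i\bar i}=-(\mu+2dm)f,\qquad\mu=\int_S\sum_i|f_{\bar i}|^2\geq0.
\end{equation}

\begin{lemma}\label{CRcase}
If $\mu=0$, then $m\geq1$.
\end{lemma}

\begin{proof}
This is the counterpart of Theorem \ref{Liu} for cones. Since $\lambda>0$, we have $m>0$. Since $f_{\bar j}=0$, formula \eqref{commute} gives $f_{i\bar j}=-2m\delta_{ij}f$. The field $U^i=\overline{f_i}$ thus satisfies
$$U^i_{,j}=-2m\delta_{ij}\bar f,\qquad U^i_{,j\bar k}=-2m\delta_{ij}U^k,\qquad U^i_{,0}=-\smo\,mU^i.$$
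At a given point, choose the frame so that $U=|U|e_1$. By \eqref{commute} and \eqref{transverse},
\begin{align*}
\Re\,(|U|^2)_{1\bar1}&=|U|\Re\left(U^1_{,1\bar1}+U^1_{,\bar11}\right)+\sum_i\left(|U^i_{,1}|^2+|U^i_{,\bar1}|^2\right)\\
&\geq(4-6m)|U|^2+4m^2|f|^2,\\
\Re\,(|f|^2)_{1\bar1}&=|U|^2-2m|f|^2.
\end{align*}
If $m<1$, we can choose $\gamma$ with $\max\{0,6m-4\}<\gamma<2m$. At a maximum point of $|U|^2+\gamma|f|^2$ we then get
$$0\geq(4-6m+\gamma)|U|^2+2m(2m-\gamma)|f|^2>0,$$
a contradiction.
\end{proof}

\begin{lemma}\label{complexcase}
If $\mu>0$, then $\nu\geq6+(6-d)m$.
\end{lemma}

\begin{proof}
We apply \eqref{basic} to $f$. We have $|P|^2\geq|a|^2+|b|^2+|b'|^2$ and $2|c|^2+|b|^2\geq\Re\langle b,c\rangle$. Minimizing \eqref{Q} over $\sigma$, we find on $\{t>0\}$ that
$$\cQ+|P|^2+\frac13|\tr P|^2\geq-\frac14|L|^2-\Re(a\bar L)+\frac13|a+L|^2=\frac1{12}|2a-L|^2.$$
Hence $-\cQ\leq|P|^2+\frac13|\tr P|^2$ on all of $S$.

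By \eqref{traces}, $\int_S|V|^2=\mu$ and $\int_S|\tr P|^2=\mu^2$. By \eqref{commute}, $f_{\bar ij}=f_{j\bar i}+2m\delta_{ij}f$, and so
$$f_{\bar ij\bar j}=f_{j\bar j\bar i}+2mf_{\bar i}=-\left(\mu+2(d-1)m\right)f_{\bar i}.$$
Integration by parts gives $\int_S|P|^2=\mu\left(\mu+2(d-1)m\right)$. Since $V_{,0}=\smo\,mV$, inequality \eqref{basic} becomes
$$(4+2m)\mu\leq\frac43\mu^2+2(d-1)m\mu.$$
Thus $2\mu\geq6-3(d-2)m$, and the lemma follows from \eqref{numu}.
\end{proof}

The next estimate is the more useful one when $m$ is small. For $m=0$ it is the dimension-free form of the argument in \cite{WY25}, and we use the same completion of squares.

\begin{lemma}\label{realcase}
One has
\begin{equation}\label{realestimate}
2\nu\leq\frac{81}{320}\nu^2+\frac{4+49d-5d^2}{16}\,m^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be a multiple of $\Re f$ or of $\Im f$ with $\int_Su^2=1$, and put $G=\xi u$. Then $\int_SG^2=m^2$ and $\int_SuG=0$. We now apply \eqref{basic} to $u$, so that $V^i=u_{\bar i}$. By \eqref{commute},
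$$P=B-\smo\,G\,I_d,\qquad u_{i\bar i}=\tr B+\smo\,d\,G,\qquad\tr B=-\frac\nu2u,$$
where $B$ is Hermitian. Integration by parts gives
\begin{equation}\label{int1}
\int_S|V|^2=\frac\nu2,\qquad\int_SV^i_{,0}\overline{V^i}=\int_SG_{\bar i}u_i=-\smo\,d\,m^2.
\end{equation}
Since $u_{\bar ij\bar j}=u_{j\bar j\bar i}-2\smo\,G_{\bar i}$, we also have
$$\int_S|P|^2=\int_S(u_{j\bar j})^2+2\smo\int_SG_{\bar i}u_i=\frac{\nu^2}4-d^2m^2+2dm^2.$$
As $|P|^2=|B|^2+d\,G^2$, it follows that
\begin{equation}\label{int2}
\int_S|B|^2=\frac{\nu^2}4-d(d-1)m^2,\qquad\int_S(\tr B)^2=\frac{\nu^2}4.
\end{equation}

On $\{t>0\}$ we have $|b'|=|b|$, $a=a_0-\smo\,G$ and $L=L_0-\smo\,(d-1)G$, where $a_0$ and $L_0$ are real. Minimizing \eqref{Q} over $\sigma$ and $c$ gives
$$\cQ\geq-\left|a+\frac L2\right|^2-\frac98|b|^2=-\left(a_0+\frac{L_0}2\right)^2-\frac{(d+1)^2}4G^2-\frac98|b|^2.$$
Moreover $|B|^2\geq a_0^2+2|b|^2$, $\tr B=a_0+L_0$, and
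$$\frac9{16}a_0^2+\frac9{20}(a_0+L_0)^2-\left(a_0+\frac{L_0}2\right)^2=\frac1{80}(a_0-4L_0)^2.$$
Therefore, on all of $S$,
$$-\cQ\leq\frac9{16}|B|^2+\frac9{20}(\tr B)^2+\frac{(d+1)^2}4G^2.$$
Substituting this, \eqref{int1} and \eqref{int2} into \eqref{basic}, we obtain
$$2\nu-2dm^2\leq\frac{81}{320}\nu^2+\left(\frac{(d+1)^2}4-\frac9{16}d(d-1)\right)m^2,$$
which is \eqref{realestimate}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{link}]
Take $\lambda=\lambda_1(S)$. We have $\nu>0$, since otherwise $\mu=m=0$ and $\lambda=0$. If $n\geq11$, then $d\geq10$ and $4+49d-5d^2<0$. Lemma \ref{realcase} then gives $\lambda\geq\nu\geq640/81$.

Now let $d\leq3$. If $\mu=0$, Lemma \ref{CRcase} gives $\lambda=m^2+2dm\geq2d+1=2n-1$. If $\mu>0$, Lemma \ref{complexcase} gives $\lambda\geq\nu\geq6+3m$, which suffices for $d\leq2$. Suppose finally that $d=3$, $\mu>0$ and $\lambda<7$. Then $6\leq\nu<7$ and $m<1/3$. Lemma \ref{realcase} implies
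$$1<6\cdot\frac{73}{320}<\nu\left(2-\frac{81}{320}\nu\right)\leq\frac{53}8m^2<\frac{53}{72},$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
For $n=1$ this follows from Theorem \ref{CY}, so let $n\geq2$. The asymptotic cone is a smooth limit of rescalings of $M$, and hence it has $\HSC\geq0$. Let $\alpha_*$ be the positive root of $\alpha_*(\alpha_*+2n-2)=\lambda_1(S)$. By Proposition \ref{link}, $\alpha_*\geq1$ if $n\leq4$. If $n\geq11$, then $\lambda_1(S)\geq\frac{80}{81}\alpha_n(\alpha_n+2n-2)$, and so $\alpha_*\geq\frac{80}{81}\alpha_n$. In both cases we can fix $\beta>0$ with $\alpha<\beta<\alpha_*$.

The rest is a standard blow-down argument. Suppose that $f$ is real and nonconstant. For large $R$, let $\Theta(R)>0$ be the oscillation of $f$ on the compact set $M\setminus\{r>R\}$. By the maximum principle, $\Theta(R)$ is also the oscillation of $f$ on $\{r=R\}$. Since $R^{-\beta}\Theta(R)\to0$, for each large integer $i$ this function attains its maximum over $[i,\infty)$ at some $R_i$. The functions
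$$f_i(r,y)=\frac{f(R_ir,y)-f(o)}{\Theta(R_i)},\qquad r>r_0/R_i,\quad y\in S,$$
satisfy $|f_i|\leq\max\{1,r^\beta\}$ and have oscillation one on $\{r=1\}$. They are harmonic for metrics that converge locally smoothly to $g_C$. By elliptic estimates, a subsequence converges locally uniformly to a harmonic function $f_\infty$ on $(0,\infty)\times S$ with the same two properties.

Let $\psi$ be an eigenfunction of $-\Delta_S$ with eigenvalue $\lambda>0$. Then
$$\int_Sf_\infty(r,\cdot)\,\psi=A_+r^{\gamma_+}+A_-r^{\gamma_-},$$
where $\gamma_+\geq\alpha_*>\beta$ and $\gamma_-<0$ are the roots of $\gamma(\gamma+2n-2)=\lambda$. The bound on $f_\infty$ forces $A_+=A_-=0$. Hence $f_\infty$ is constant on $\{r=1\}$, although its oscillation there is one. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{FWY26}

\bibitem[BG08]{BG08} C. P. Boyer and K. Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

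\bibitem[Cal79]{Cal79} E. Calabi, M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{12} (1979), 269--294.

\bibitem[CH23]{CH23} M. Chen and G. Heier, On positive semi-definite holomorphic sectional curvature with many zeroes, arXiv:2308.12555.

\bibitem[Che80]{Che80} S.-Y. Cheng, Liouville theorem for harmonic maps, \emph{Proc. Sympos. Pure Math.} \textbf{36} (1980), 147--151.

\bibitem[CY75]{CY75} S.-Y. Cheng and S.-T. Yau, Differential equations on Riemannian manifolds and their geometric applications, \emph{Comm. Pure Appl. Math.} \textbf{28} (1975), 333--354.

\bibitem[CM97]{CM97} T. H. Colding and W. P. Minicozzi II, Harmonic functions on manifolds, \emph{Ann. of Math.} (2) \textbf{146} (1997), 725--747.

\bibitem[DS26]{DS26} V. Datar and H. Seshadri, Volume comparison and rigidity for positive holomorphic sectional curvature, arXiv:2608.15850.

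\bibitem[FWY26]{FWY26} J. Fan, M. Wang and X. Yang, Optimal first eigenvalue estimates for positive holomorphic sectional curvature, arXiv:2611.30482.

\bibitem[GZ26]{GZ26} J. Ge and S. Zhang, Volume comparison and rigidity for K\"ahler balls, arXiv:2612.43689.

\bibitem[Gre85]{Gre85} A. Greenleaf, The first eigenvalue of a sub-Laplacian on a pseudo-Hermitian manifold, \emph{Comm. Partial Differential Equations} \textbf{10} (1985), 191--217.

\bibitem[HS02]{HS02} A. D. Hwang and M. A. Singer, A momentum construction for circle-invariant K\"ahler metrics, \emph{Trans. Amer. Math. Soc.} \textbf{354} (2002), 2285--2325.

\bibitem[Lee88]{Lee88} J. M. Lee, Pseudo-Einstein structures on CR manifolds, \emph{Amer. J. Math.} \textbf{110} (1988), 157--178.

\bibitem[Li95]{Li95} P. Li, Harmonic functions of linear growth on K\"ahler manifolds with nonnegative Ricci curvature, \emph{Math. Res. Lett.} \textbf{2} (1995), 79--94.

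\bibitem[LT89]{LT89} P. Li and L.-F. Tam, Linear growth harmonic functions on a complete manifold, \emph{J. Differential Geom.} \textbf{29} (1989), 421--425.

\bibitem[Liu16]{Liu16} G. Liu, Three-circle theorem and dimension estimate for holomorphic functions on K\"ahler manifolds, \emph{Duke Math. J.} \textbf{165} (2016), 2899--2919.

\bibitem[NT03]{NT03} L. Ni and L.-F. Tam, Plurisubharmonic functions and the structure of complete K\"ahler manifolds with nonnegative curvature, \emph{J. Differential Geom.} \textbf{64} (2003), 457--524.

\bibitem[SY12]{SY12} J. Song and Y. Yuan, Metric flips with Calabi ansatz, \emph{Geom. Funct. Anal.} \textbf{22} (2012), 240--265.

\bibitem[Tsu57]{Tsu57} Y. Tsukamoto, On K\"ahlerian manifolds with positive holomorphic sectional curvature, \emph{Proc. Japan Acad.} \textbf{33} (1957), 333--335.

\bibitem[WY25]{WY25} M. Wang and X. Yang, First eigenvalue estimates on complete K\"ahler manifolds, arXiv preprint, July 2025.

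\bibitem[Wan26]{Wan26} X. Wang, Curvature on some K\"ahler toric manifolds, arXiv:2606.12878.

\bibitem[YZ19]{YZ19} B. Yang and F. Zheng, Hirzebruch manifolds and positive holomorphic sectional curvature, \emph{Ann. Inst. Fourier (Grenoble)} \textbf{69} (2019), 2589--2634.

\bibitem[Yau75]{Yau75} S.-T. Yau, Harmonic functions on complete Riemannian manifolds, \emph{Comm. Pure Appl. Math.} \textbf{28} (1975), 201--228.

\end{thebibliography}

\end{document}
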